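# Infinitely Many Phases and a Chaotic Wada Boundary in the Chiral Potts Spin Glass in d ≥ 3 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary of the disordered phase of the three-state chiral Potts spin glass is analyzed rigorously on the hierarchical lattices for which the Migdal-Kadanoff recursion is exact. In $d=3$ and every higher dimension, for a nonzero range of the chirality concentration, the numerically observed patchwork of ordered phases is proved to be infinite. Every neighborhood of a boundary point contains disordered, ferromagnetic, left-chiral, and right-chiral regions, and infinitely many commensurate wave numbers. On the boundary, the quenched distribution collapses onto a closed curve, on which rescaling acts as angle doubling. For almost every wave number there is consequently no fixed distribution. In high dimensions the same results are proved at arbitrary strength of randomness, outside a small neighborhood of the fully symmetric mixture of bonds, and the transition temperature and wave number are obtained to leading order.

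## I. Introduction

Chiral Potts interactions describe modulated order, such as that of adsorbed monolayers [1–3]. Çağlar and Berker [4] made the chirality a quenched random variable and computed the phase diagram by renormalizing histograms of interactions. In $d=3$ they found a narrow patchwork of ordered phases along the edge of the ferromagnetic phase. Their later calculations on chiral clock models found devil's staircases [5,6], followed in Ref. [5] to a hundredfold magnification. Without randomness, infinitely many commensurate phases were found in the Migdal-Kadanoff recursion by Huse [2] and were recently reexamined in Ref. [7]. Infinitely many reentrances, of a different origin, have been anticipated from numerical work on a large-$q$ random Potts model [8]. The rigorous work on frustrated random couplings on these lattices that we know of concerns Ising spins. It includes spin-glass order [9] and a multicritical fixed point [10] at large branching, and spin-glass order in $d=3$ [11].

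These works leave open whether the chiral fine structure survives quenched randomness on all scales, and what flow governs the random boundary. We answer both questions. The fine structure survives, and each boundary point borders four phases at once, which is the Wada property [12]. The boundary is governed by a chaotic motion of the whole distribution. This differs from the spin-glass chaos of Refs. [4,13], where a local interaction moves chaotically within a distribution of fixed shape.

In $d=3$ the proof covers chirality concentrations below a positive constant, which we do not estimate. In high dimensions this restriction is removed. We make no claim about the spin-glass phase.

## II. The Chiral Potts Spin-Glass System and Its Phases

The spins take values $s_i\in\mathbb Z_3$, and

$$-\beta\mathcal H=J\sum_{\langle ij\rangle}\delta(s_i,s_j+\tau_{ij}).\tag{1}$$

As in Ref. [4], the independent shifts $\tau_{ij}=0,1,-1$ have probabilities $p_0=1-p$, $p_+=pc$, $p_-=p(1-c)$. With $\omega=e^{2\pi i/3}$, the concentrations are encoded by the point $\rho=p_0+p_+\omega+p_-\omega^2$ of a triangle.

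The level-0 lattice is one oriented bond. The level-$N$ lattice consists of $n=2^{d-1}$ parallel strands, each made of two level-$(N-1)$ lattices in series, all oriented alike. Let $z_N=\langle\omega^{s-s'}\rangle$ be the thermal correlation of its two end spins, which are a distance $2^N$ apart. The quenched average is written $\mathbb E$.

The system is disordered (D) if $z_N\to0$ in probability. It is ferromagnetic (F), left-chiral (L), or right-chiral (R) if $z_N\omega^{-\sigma2^N}\to1$ in probability, with $\sigma=0,1,-1$ respectively.

Following Refs. [2,5], ordered phases are further distinguished by their pitch. Call $\Theta=2\pi l/(3\cdot2^t)$, with integers $l$ and $t\ge0$, a *commensurate angle* of *type* $\sigma\equiv(-1)^tl \pmod 3$. The system is *ordered with wave number* $\Theta$ if

$$z_Ne^{-i2^N\Theta}\to1\ \text{in probability},\qquad \big|\arg\big(e^{-i2^N\Theta}\,\mathbb Ez_N\big)\big|\le1\ \text{ for all }N\ge0.\tag{2}$$

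It then belongs to F, L, or R according to the type. The wave number is unique modulo $2\pi$, because repeated doubling takes any nonzero angle to a distance greater than 2 from $2\pi\mathbb Z$.

## III. Renormalization-Group Transformation: Exact Recursion and Stability of the Sinks

A bond has normalized Boltzmann weights $x_k$, where $k=s_i-s_j$. We use two complex coordinates, $z$ and $u$:

$$z=\sum_kx_k\omega^k,\qquad x_k\propto e^{h_k},\quad h_k=2\,\mathrm{Re}(u\omega^{-k}).$$

The map $z=Z(u)=u+O(|u|^2)$ is a diffeomorphism of the plane onto the open triangle with vertices $1,\omega,\omega^2$. Initially $u=(J/3)\omega^\tau$. Bonds in series multiply their $z$, and bonds in parallel add their $u$. The recursion [14] is therefore

$$u'=\sum_{i=1}^n\Psi(u_i,\tilde u_i),\qquad \Psi(u,\tilde u)=Z^{-1}\big(Z(u)Z(\tilde u)\big)=\frac13\sum_k\omega^k\ln\sum_le^{h_l+\tilde h_{k-l}},\tag{3}$$

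with $2n$ independent arguments. All distributions below have finite support.

The derivatives of $\Psi$ of each order $\ge1$ are globally bounded, being cumulants of bounded variables. Put $\|u\|=\max_kh_k-\min_kh_k$. The derivative of $\Psi(\cdot,\tilde u)$ acts on $(h_l)$ by a stochastic matrix whose $(k,l)$ entry is at least $e^{-\|\tilde u\|}x_l$. Since $\Psi$ is symmetric and $\Psi(0,\tilde u)=0$, this gives

$$\|\Psi(u_1,\tilde u)-\Psi(u_2,\tilde u)\|\le(1-e^{-\|\tilde u\|})\|u_1-u_2\|,\qquad \|\Psi(u,\tilde u)\|\le\|\tilde u\|\min(1,\|u\|).\tag{4}$$

Equation (3) commutes with complex conjugation, and multiplying every bond by $\omega$ multiplies $z_N$ by $\omega^{2^N}$, as in the nonrandom model [2]. Hence any permutation of $(p_0,p_+,p_-)$ preserves the phase diagram and permutes F, L, and R.

For identical bonds the recursion is a map of the plane, called $f$ in either coordinate. In the $z$ plane [7],

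$$f(z)=B^{\circ(d-1)}(z^2),\qquad B(w)=\frac{2w+\bar w^2}{1+2|w|^2}.\tag{5}$$

The map $B$ squares the weights and is a homeomorphism of the triangle.

On the positive axis, fixed points $e^J=\xi^n$ solve $\xi^{2n}-2\xi^{n+1}-\xi+2=0$. By Descartes' rule there are at most two positive roots, one being $\xi=1$. Since $J=0$ and $J=\infty$ both attract, a unique $J_c$ separates their basins. In $d=3$, $J_c\simeq0.660$. Put $u_c=J_c/3$.

**Lemma 1.** *Suppose the $f$-orbit of $y$ tends to 0, or lands on a ray $\omega^l(u_c,\infty)$. Then every distribution with sufficiently small $\mathbb E|u-y|^2$ flows to the same sink. In the second case, $\arg\mathbb Ez_N$ stays within $0.1$ of its nonrandom value for all $N$.*

*Proof.* The recursion is Lipschitz, so the flow follows the orbit of $y$ in mean square for any fixed number of steps. By (4), $\mathbb E\|u'\|\le n(\mathbb E\|u\|)^2$. Thus

$$n\,\mathbb E\|u\|<1\quad\text{implies D}.\tag{6}$$

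In the ordered case it suffices by symmetry to treat the positive axis. Let $g=h_0-\max(h_1,h_2)$ be the gap of a bond. Two bonds in series have a gap of at least $\min(g,\tilde g,g+\tilde g)-\ln3$, and gaps are superadditive in parallel. So $g$ stochastically dominates the solution, started from $Y=g$, of the monotone recursion

$$Y'=\sum_{i=1}^n\big[\min(Y_i,\tilde Y_i,Y_i+\tilde Y_i)-\ln3\big].$$

After finitely many steps we may assume that $\mu=\mathbb EY\ge11$ and $\mathrm{Var}\,Y\le\mu^2/400$. The minimum is at least $\mu-|Y-\mu|-|\tilde Y-\mu|$, so $\mu'\ge0.8n\mu$. It is 1-Lipschitz in each argument, so $\mathrm{Var}\,Y'\le2n\,\mathrm{Var}\,Y$ by the Efron-Stein inequality.

For $n\ge4$ the two assumptions therefore persist, $\mu\to\infty$, and $\mathrm{Var}\,Y/\mu^2\to0$. Chebyshev's inequality gives $g\to\infty$ in probability. It also gives $g\ge5.5$ with probability at least $0.99$ at every such step, whence $|\mathbb Ez_N-1|<0.04$. ∎

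## IV. Chiral Potts Spin Glass: Structure of the Phase Boundary

Section V constructs a closed curve $\Gamma$, with a parametrization satisfying $f(\gamma(\theta))=\gamma(2\theta)$.

A *window* $W$ is a compact region of the phase diagram lying between a hot face and a cold face. A *cross-section* is the part of $W$ above a straight segment of the concentration triangle. We call a closed set $\Sigma\subset W$ a *chaotic Wada boundary*, for a given family of cross-sections, if it has the following three properties.

**(a)** Every path in $W$ from the hot face to the cold face meets $\Sigma$, and lies in D until it does.

**(b)** There is a continuous angle $\Theta$ on $\Sigma$ such that $\mathbb E|z_N-\gamma(2^N\Theta)|^2\to0$ exponentially in $N$. On each cross-section $\Theta$ is one-to-one. Each cross-section is traversed by a curve in $\Sigma$, along which $\Theta$ sweeps a nondegenerate interval.

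**(c)** Let a point of $\Sigma$ be interior to a cross-section. Each of its neighborhoods in that cross-section contains an open subset of D. For each of the types F, L, and R, it also contains open sets ordered with infinitely many different wave numbers.

**Theorem 1.** *Let $d\ge3$ be an integer and let $M\ge1$. There are $j_*,p_*>0$ such that the window $|J-J_c|\le j_*$, $p\le p_*$ has a chaotic Wada boundary for all cross-sections along which*

$$|\delta p_+|+|\delta p_-|\le M\,|\delta p_+-\delta p_-|.\tag{7}$$

These include all cross-sections at fixed $p>0$. They also include those at fixed $c$ with $|2c-1|\ge1/M$, which are the kind drawn in Fig. 2 of Ref. [4]. By symmetry the theorem also holds near $(p,c)=(1,1)$ and $(1,0)$.

**Theorem 2.** *Let $0<\rho_*\le1/2$. For all sufficiently large $d$, the window $|\rho|\ge\rho_*$, $0\le nJ|\rho|\le6$ has a chaotic Wada boundary for all cross-sections above lines at distance at least $\rho_*$ from $\rho=0$. On this boundary*

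$$J=\frac{3}{n|\rho|}\big[1+O(1/n)\big],\qquad\Theta=\arg\rho+O(1/n).\tag{8}$$

By (c), no stretch of these boundaries, however short, separates just two phases. By (b), the critical flow reaches the ordinary Potts fixed point, or its rotated copies, exactly when $\Theta$ is commensurate. This includes $c=1/2$ in Theorem 1, where reflection symmetry gives $\Theta=0$. Other rational values of $\Theta/2\pi$ give other limit cycles. Irrational values give neither a fixed distribution nor a cycle. Since angle doubling is ergodic, for almost every $\Theta$ the flow accumulates on all of $\Gamma$.

## V. The Nonrandom Critical Curve

This section works in the $z$ plane. The inequality $\Lambda^2<2n$ below is the hierarchical-lattice form of the Harris criterion [15]. We need it along a whole chaotic set.

**Lemma 2.** *For each $d\ge3$ there are a closed star-shaped disc $\Omega\subset\{|z|<1/2\}$ and an annulus $A=\Omega\setminus\{|z|<r_*\}$ such that:*

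1. *$f(\partial\Omega)$ is disjoint from $\Omega$;*
2. *$|f(z)|\le0.996|z|$ for $|z|\le r_*$;*
3. *on $A$, both singular values of $\nabla f$ lie in $[1.04,\Lambda]$, where $\Lambda^2<2n$.*

*Proof.* Write $r=|w|$, and define $\alpha(w)\in[0,\pi]$ by $\cos\alpha=-\cos(3\arg w)$. For $r\le0.2$, Eq. (5) gives

$$|B(w)|=b(r,\alpha)\equiv\frac{r\sqrt{4-4r\cos\alpha+r^2}}{1+2r^2},\qquad \alpha(B(w))=\alpha+3\arctan\frac{r\sin\alpha}{2-r\cos\alpha}.\tag{9}$$

Both right-hand sides are nondecreasing in $r$ and $\alpha$. Also $\alpha(B(w))\ge\alpha(w)$ and $\alpha(z^2)=|\pi-2\alpha(z)|$.

The derivatives of $B$ are

$$\partial_wB=\frac{2(1-\bar w^3)}{(1+2r^2)^2},\qquad\partial_{\bar w}B=\frac{2(1+r^2)\bar w-4w^2}{(1+2r^2)^2}.$$

Its singular values $|\partial_wB|\pm|\partial_{\bar w}B|$ therefore lie between $2\ell_-(r)$ and $2\ell_+(r)$, where

$$\ell_-(r)=\frac{1-r-2r^2-2r^3}{(1+2r^2)^2},\qquad\ell_+(r)=\frac{1+r}{1+2r^2}.$$

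On $[0,0.2]$, $\ell_-$ decreases and $\ell_+$ increases. With $r_i=|B^{\circ i}(z^2)|$ for $0\le i\le d-2$, the singular values of $\nabla f$ lie between

$$2n|z|\prod_i\ell_-(r_i)\quad\text{and}\quad2n|z|\prod_i\ell_+(r_i).\tag{10}$$

*The case $d=3$.* Take $r_*=0.23$ and

$$\Omega=\{|z|\le0.288\}\cup\{|z|\le0.297,\ \alpha(z^2)\le1.18\}.$$

Three cases cover $\partial\Omega$. Substitution in (9) gives the following bounds.

| Position on $\partial\Omega$ | $r_1$ | $\lvert f(z)\rvert$ |
|---|---|---|
| $\lvert z\rvert\ge0.288$, $\alpha(z^2)\ge1.18$ | $\ge0.1611$ | $>0.2977$ |
| $\lvert z\rvert=0.297$, $\alpha(z^2)\ge0.7$ | $\ge0.1679$ | $>0.2979$ |
| $\lvert z\rvert=0.297$, $\alpha(z^2)\le0.7$ | in $[0.166,0.168]$ | $>0.2885$ |

In the first two rows $f(z)\notin\Omega$. In the third, (9) gives $\alpha(B(z^2))<0.789$ and then $\alpha(f(z))<0.98$. Hence $\alpha(f(z)^2)>\pi-1.96>1.18$, and again $f(z)\notin\Omega$.

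For $|z|\le0.23$ we have $r_0\le0.053$ and $r_1\le0.109$, so $|f(z)|\le4|z|^2(1+r_0/2)(1+r_1/2)\le0.996|z|$.

On $A$ we have $r_0\le0.08821$ and $r_1\le0.1814$. The bounds (10) become

$$8(0.23)(0.867)(0.652)>1.04,\qquad8(0.297)(1.0716)(1.1085)<2.823\equiv\Lambda,$$

and $\Lambda^2<7.97<8$.

*The case $d\ge4$.* Take $r_*=0.85/n$ and $\Omega=\{|z|\le1.25/n\}$. From $r_{i+1}\le2r_i(1+r_i/2)$ and $n\ge8$, induction gives $r_i\le1.2\cdot2^i|z|^2$ on $\Omega$. Hence $\sum r_i<0.24$ and $\sum r_i^2<0.019$.

Since also $r_{i+1}\ge2r_i(1-r_i/2-2r_i^2)$, the ratio $|f(z)|/(n|z|^2)$ lies in $[0.84,1.13]$. This proves items 1 and 2. Using $\ell_-\ge1-r-7r^2$ and $\ell_+\le e^r$, the bounds (10) lie in $[1.06,3.2]$, and $3.2^2<16\le2n$. ∎

**Lemma 3.** *The points whose orbits stay in $A$ form a Jordan curve $\Gamma\subset\operatorname{int}A$, with $f^{-1}(\Gamma)=\Gamma$. It has a one-to-one parametrization by the circle such that*

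$$f(\gamma(\theta))=\gamma(2\theta),\qquad|\arg\gamma(\theta)-\theta|\le0.15,\qquad\gamma(2\pi l/3)=\omega^lZ(u_c).$$

*Both sides of $\Gamma$ are invariant, and the inside flows to 0. If $\theta$ is commensurate, there are points arbitrarily near $\gamma(\theta)$ whose orbits land on a ray of Lemma 1 and have arguments within $0.2$ of $2^N\theta$ for all $N$.*

*Proof.* By (5), the preimage of a topological disc around 0 is connected. Thus $f^{-1}(\Omega)$, which contains 0 and misses $\partial\Omega$, lies in $\operatorname{int}\Omega$. It follows that $f^{-1}(A)\subset\operatorname{int}A$ is a double cover of $A$.

We use the standard construction for expanding maps [16]. On the universal cover of $A$, the inverse of $f$ lifts to a map $H$ that preserves the ray of angle 0 and contracts path lengths by $1/1.04$. Set $\gamma_0(\theta)=r_*e^{i\theta}$ and $\gamma_{i+1}(\theta)=H(\gamma_i(2\theta))$. These curves converge uniformly to a curve $\gamma$ in $\Gamma$ with $f\circ\gamma(\theta)=\gamma(2\theta)$.

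On $A$, $|\arg f(z)-2\arg z|\le\sum_i\arcsin(r_i/2)<0.15$. This gives the bound on $\arg\gamma$ by induction. If two angles have the same lifted image, so do all their doubles, and the bound forces them to be equal. Thus $\gamma$ is one-to-one.

For a lifted orbit $z_i$ in $\Gamma$, put $\theta=\lim2^{-i}\arg z_i$. Then $z_i$ stays a bounded distance from $\gamma(2^i\theta)$, and applying $H^i$ shows that $z_0=\gamma(\theta)$. Thus $\gamma$ is onto. The construction preserves the three symmetry rays, which identifies $\gamma(2\pi l/3)$.

The image and the preimage of the inside of $\Gamma$ are connected, contain 0, and miss $\Gamma$. So both sides are invariant. An inside orbit remains in $\Omega$ but not in $A$, and therefore tends to 0.

Finally, if $\theta$ is commensurate, some iterate $f^t$ maps $\gamma(\theta)$ to a point $\omega^lZ(u_c)$ and is a local diffeomorphism there. Pulling back nearby points of the outgoing ray gives the last assertion. ∎

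From now on $\Gamma$, $\gamma$, and $A$ are transported to the $u$ plane.

## VI. From the Flow of the Mean to the Phase Diagram

Both theorems follow from one geometric argument. Observe the flow from a point $a\in W$ at the levels $N_j=N_0+kj$. Let $m_j(a)$ and $v_j(a)$ be the mean and variance of $u$ at these levels. They are continuous in $a$.

Fix $\eta>0$. Call $a$ *near-critical up to $j$* if $\operatorname{dist}(m_i,\Gamma)\le\eta$ for all $i\le j$. The flow *exits* at the first step at which this fails. We use five hypotheses.

**H1.** The $2\eta$-neighborhood of $\Gamma$ lies in $A$. For $x$ within $\eta$ of $\Gamma$, $f^k$ has an inverse branch through $x$, defined on the disc of radius $2\eta$ about $f^k(x)$, with Lipschitz constant $2/3$.

**H2.** If $a$ is near-critical up to $j$, then $v_{j+1}\le\frac23v_j$ and $|m_{j+1}-f^k(m_j)|\le e_j\equiv\frac{\eta}{100}(\frac23)^j$.

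**H3.** Let $a,\tilde a$ lie in one cross-section and be near-critical up to $j$, with $\Delta_i=m_i(a)-m_i(\tilde a)$ of modulus at most $\eta$ for $i\le j$. Then $|\Delta_{j+1}|\ge\frac32|\Delta_j|$ and $|\Delta_0|\ge|a-\tilde a|/C$, for a constant $C$.

**H4.** Flows that exit inside $\Gamma$ are in D. The hot face exits inside and the cold face exits outside.

**H5.** If $|2^{N_0}\Theta|\le\pi$ and $|m_i-\gamma(2^{N_i}\Theta)|\le\eta$ for all $i\le j$, then $\arg\mathbb Ez_N$ is within $1/2$ of $2^N\Theta$ for all $N\le N_j$.

**Proposition.** *Under H1–H5, the set $\Sigma$ of points that never exit is a chaotic Wada boundary.*

*Proof.* (a) The set $\Sigma$ is closed. By H1 and $f^{-1}(\Gamma)=\Gamma$, the map $f^k$ multiplies distances to $\Gamma$ of at most $\eta$ by at least $3/2$. By H2, once a near-critical mean is at distance at least $\eta/2$ from $\Gamma$, it stays at least that far away, on the same side, until it exits. The side of exit is therefore locally constant on $W\setminus\Sigma$. Now H4 gives (a).

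(b) Let $a\in\Sigma$. Pull $m_l$ back to step $j<l$ along the branches of H1. The result stays within $2e_j$ of $m_j$, because $\frac23(2e_{j+1}+e_j)\le2e_j$. As $l\to\infty$ these points converge, uniformly in $a$, to an $f^k$-orbit $y_j$ in $A$. Hence $y_j\in\Gamma$. Write $y_0=\gamma(2^{N_0}\Theta)$ with $|2^{N_0}\Theta|\le\pi$. Then

$$|m_j-\gamma(2^{N_j}\Theta)|\le2e_j.\tag{11}$$

In our applications either $N_0=0$ or $y_0$ is close to $\gamma(0)$, so $\Theta$ is a continuous angle. Equation (11) and the decay of $v_j$ give exponential convergence at the levels $N_j$. The Lipschitz property of (3) extends it to all levels.

If two points of a cross-section have the same $\Theta$, then $|\Delta_j|\le4e_j\to0$, and H3 forces them to coincide. A compact set that separates two opposite sides of a rectangle contains a continuum joining the other two. By (a), $\Sigma$ contains such a continuum in each cross-section. Since $\Theta$ embeds it in the circle, it is a curve.

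(c) Let $a_0\in\Sigma$ be interior to a cross-section $S$, and put $\Theta=\Theta(a_0)$. Define

$$V_j=\{a\in S:\ |m_i(a)-m_i(a_0)|<\eta/2\ \text{ for all }i\le j\}.$$

By (11), H3 applies to every pair in $\overline{V_j}$. So $m_j$ is one-to-one on $\overline{V_j}$, and the diameter of $V_j$ is $O((2/3)^j)$. For large $j$, $\overline{V_j}$ is interior to $S$.

The distances $|m_i(a)-m_i(a_0)|$ increase with $i$, so $|m_j(a)-m_j(a_0)|=\eta/2$ on $\partial V_j$. Thus $m_j(V_j)$ is relatively closed in the open disc of radius $\eta/2$ about $m_j(a_0)$. It is open by invariance of domain. Hence **$m_j(V_j)$ is this whole disc**, although $V_j$ shrinks to $a_0$ and the variance $v_j$ tends to zero uniformly on $V_j$.

Choose a finite set of commensurate angles $\theta'$ so dense that, for every $\theta$, two of each type satisfy $|\theta'-\theta|<0.1$ and $|\gamma(\theta')-\gamma(\theta)|<\eta/8$. Within $\eta/8$ of each $\gamma(\theta')$ choose two target points: one inside $\Gamma$, and one as in the last assertion of Lemma 3. The targets are finite in number, so Lemma 1 holds for all of them with a common tolerance.

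Take $\theta=2^{N_j}\Theta$ with $j$ large. The corresponding targets lie in $m_j(V_j)$, and Lemma 1 applies on an open subset of $V_j$ for each. The inside targets give D.

Each of the other targets gives order with wave number $\Theta'=2^{-N_j}\theta'$. Indeed, the angle in (2) is at most $0.5+0.1$ for $N\le N_j$, by H5. It is at most $0.2+0.1$ afterwards, by Lemmas 3 and 1. All three types occur. For each type we can choose $\Theta'\ne\Theta$, while $\Theta'\to\Theta$ as $j\to\infty$. Hence infinitely many wave numbers of each type occur. ∎

## VII. Quenched Randomness in d = 3 and Above: Proof of Theorem 1

Chiral bonds at small $p$ are rare, but each is a large perturbation. We first show that the effect of an arbitrary single bond decays at the linearized rate. Constants $C$ depend only on $d$, and constants $C_k$ also on $k$. Put $\kappa=\Lambda/(2n)$, so that $2n\kappa^2<1$.

**Lemma 4.** *Let $G_k(u)$ be the level-$k$ interaction when one bond equals $u$ and all the others equal $x\in\Gamma$. For $k\ge1$, uniformly in $u$ and $x$,*

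$$|G_k(u)-f^k(x)|+|\nabla G_k(u)|+|\nabla^2G_k(u)|\le C\kappa^k.$$

*Proof.* Put $y_j=f^j(x)$. Wherever the exceptional bond is placed, $G_k=g_{k-1}\circ\dots\circ g_0$, with

$$g_j(u)=\Psi(u,y_j)+(n-1)\Psi(y_j,y_j).$$

By (4), $g_0$ has bounded range, and every $g_j$ contracts $\|\cdot\|$ by a fixed factor $\vartheta<1$. So $|G_j(u)-y_j|\le C\vartheta^j$ for $j\ge1$.

Measure vectors at step $j$ in the norm $|\nabla Z(y_j)\,\cdot\,|$. These norms are uniformly equivalent. In them $\nabla g_j(y_j)=\nabla f(y_j)/(2n)$ has norm at most $\kappa$, by Lemma 2. On the segment from $y_j$ to $G_j(u)$, the norm of $\nabla g_j$ is then at most $\kappa(1+C\vartheta^j)$.

The product of the factors $1+C\vartheta^j$ converges, which proves the first two bounds. The chain rule gives $|\nabla^2G_k|\le C\sum_{j<k}\kappa^{k-j-1}\kappa^{2j}\le C\kappa^k$. ∎

For two distributions $P,Q$ with means $m_P,m_Q$, put $\Delta=m_P-m_Q$ and

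$$\zeta=\sup\Big\{\Big|\int\phi\,d(P-Q)\Big|:\ \nabla\phi(m_P)=0,\ \sup|\nabla^2\phi|\le1\Big\}.$$

This is a variant of Zolotarev's metric [17]. For any $\phi$ with bounded Hessian,

$$\Big|\int\phi\,d(P-Q)-\nabla\phi(m_P)\Delta\Big|\le\zeta\,\sup|\nabla^2\phi|.\tag{12}$$

**Lemma 5.** *For every sufficiently large $k$ there is $K\ge1$ with the following property. Let $\epsilon$ be small, and let $\mathbb E|u-x|^2\le\epsilon^2$ under both $P$ and $Q$, for some $x\in\Gamma$. Then after $k$ steps*

$$|\Delta'-\nabla f^k(x)\Delta|\le K\zeta+C_k\epsilon|\Delta|,\qquad\zeta'\le\tfrac12\zeta+C_k\epsilon|\Delta|.\tag{13}$$

*Proof.* Let $\Phi$ be the level-$k$ interaction as a function of its $(2n)^k$ bonds. Changing their distributions one at a time gives

$$\int\phi\,d(P'-Q')=\sum_{i=1}^{(2n)^k}\int\phi_i\,d(P-Q),\qquad\phi_i(u)=\mathbb E\big[\phi(\Phi)\big]_{u_i=u},\tag{14}$$

where the bonds before $i$ are drawn from $P$ and those after $i$ from $Q$.

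The first three derivatives of $\Phi$ are bounded by $C_k$. Replacing all bonds other than $i$ by $x$ therefore changes $\Phi$, $\nabla_i\Phi$, and $\nabla_i^2\Phi$ by at most $C_k\epsilon$ in root mean square, uniformly in $u$. After this replacement Lemma 4 applies.

First take $\phi(u)=u$. Then $\sum_i\nabla\phi_i(m_P)=\nabla f^k(x)+O(C_k\epsilon)$, and the Hessians are bounded by $C_k$. Equations (12) and (14) give the first inequality.

Next take $\phi$ admissible for $\zeta'$. Then $|\nabla\phi(y)|\le|y-m_{P'}|$, and $|m_{P'}-f^k(x)|\le C_k\epsilon$. Hence $|\nabla\phi_i(m_P)|\le C_k\epsilon$, and

$$|\nabla^2\phi_i|\le\mathbb E\big[|\nabla_i\Phi|^2+|\Phi-m_{P'}|\,|\nabla_i^2\Phi|\big]\le C\kappa^{2k}+C_k\epsilon.$$

So $\zeta'\le[C(2n\kappa^2)^k+C_k\epsilon]\zeta+C_k\epsilon|\Delta|$. The bracket is at most $1/2$ if $k$ is large and then $\epsilon$ is small. ∎

Fix $k$ so large that Lemma 5 holds and the singular values of $\nabla f^k$ on $\Gamma$ are at least 4. For small $\epsilon$, (13) gives the invariant cone

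$$K\zeta\le|\Delta|\quad\Longrightarrow\quad|\Delta'|\ge2|\Delta|\ \text{ and }\ K\zeta'\le|\Delta'|.\tag{15}$$

Now take $Q$ to be the point mass at $m_P$. Then $\Delta=0$ and $\zeta=v/2$, where $v$ is the variance of $P$. Equation (13), with the test function $|u-m_{P'}|^2/2$, gives for small $v$

$$|m_{P'}-f^k(m_P)|\le Kv/2,\qquad v'\le v/2+K^2v^2/4\le2v/3.\tag{16}$$

It remains to show that the physical parameters enter the cone.

**Lemma 6.** *There are a level $N_0$ and a neighborhood of $(J,p)=(J_c,0)$ in which any two points $a,\tilde a$ obeying (7) satisfy, at level $N_0$, both $K\zeta\le|\Delta|$ and $|\Delta|\ge\mathrm{const}\cdot|a-\tilde a|$, with a positive constant.*

*Proof.* Take $x=u_c$, so that all the $g_j$ equal one map $g$. Put $D_N=G_N(\omega u_c)-u_c$. This is the effect of one left-chiral bond, and $\bar D_N$ is the effect of one right-chiral bond. Lemma 4 gives $|D_N|\le C\kappa^N$.

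The map $g$ commutes with conjugation. It strictly preserves the sign of $\mathrm{Im}\,u$, because $Z$ does and $Z(u_c)>0$. Near $u_c$ it therefore satisfies

$$\mathrm{Im}\,g(u)=\big[\lambda/(2n)+O(|u-u_c|)\big]\,\mathrm{Im}\,u,$$

where $\lambda\ge1.04$ is the eigenvalue of $\nabla f(u_c)$ in the imaginary direction. The errors are summable along the orbit of $\omega u_c$. Hence there is $c_1>0$ such that

$$(2n)^N\,\mathrm{Im}\,D_N\ge c_1\ \text{ for all }N,\qquad\text{while}\qquad(2n)^N|D_N|^2\to0.$$

Choose $N=N_0$ with $KM(2n)^N|D_N|^2\le c_1$.

At this fixed level, the mean of a test function is polynomial in $p_\pm$ and differentiable in $J$. At $(J_c,0)$ its $p_+$ derivative is $(2n)^N[\phi(u_c+D_N)-\phi(u_c)]$, and its $p_-$ derivative is the same with $\bar D_N$. Its $J$ derivative is $\lambda_T^N/3$ times the derivative of $\phi$ at $u_c$ in the real direction, where $\lambda_T>1$ is the thermal eigenvalue.

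Put $\delta\chi=\delta p_+-\delta p_-$. Using (7), we obtain

$$\Delta=\tfrac13\lambda_T^N\,\delta J+(2n)^N\big(\delta p\,\mathrm{Re}\,D_N+i\,\delta\chi\,\mathrm{Im}\,D_N\big)+o(|\delta J|+|\delta\chi|),$$

$$\zeta\le\tfrac12M(2n)^N|D_N|^2\,|\delta\chi|+o(|\delta J|+|\delta\chi|).$$

The errors are uniform as the neighborhood shrinks, because the test functions have uniformly bounded Hessians and $|\nabla\phi(u_c)|\le|m_P-u_c|\to0$.

The linear part of $\Delta$ has modulus at least $c_1|\delta\chi|$. Its modulus is also at least a positive multiple of $|\delta J|+|\delta\chi|$. Up to the error term, $K\zeta$ is at most $c_1|\delta\chi|/2$. Both assertions follow. ∎

*Proof of Theorem 1.* With $k$, $K$, and $\epsilon$ fixed, choose in order a small $\eta$, a much smaller variance bound $v_*$ with $4\eta^2+v_*\le\epsilon^2$, and the level $N_0$ of Lemma 6. Then take $W$ so small that Lemma 6 applies, $v_0\le v_*$, and $|m_0-u_c|<\eta$.

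H1 follows from the inverse function theorem and compactness of $\Gamma$. H2 is (16). H3 follows from Lemma 6 and (15).

For H4, the inside points at distance at least $\eta$ from $\Gamma$ form a compact subset of the basin of 0. By Lemma 1, an inside exit is in D if $v_*$ is small. At $p=0$ the two faces exit on the required sides. Since the side of exit is locally constant, they do so for all $p\le p_*$ once $p_*$ is reduced.

For H5, the distributions at levels $N_0\le N\le N_j$ are close in mean square to $\gamma(2^N\Theta)$, because $k$ is fixed and $\eta,v_*$ are small. Lemma 3 then bounds the angles. For $N<N_0$, both $\arg\mathbb Ez_N$ and $2^N\Theta$ are close to 0. The Proposition now gives the theorem. ∎

## VIII. Strong Randomness in High Dimensions: Proof of Theorem 2

Rescale to $U=nu$, and take $k=1$, $N_0=0$. The recursion becomes

$$U'=\frac1n\sum_{i=1}^n\psi(U_i,\tilde U_i),\qquad\psi(U,\tilde U)=n^2\,\Psi(U/n,\tilde U/n).$$

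The function $\Psi$ vanishes when either argument does, equals $u\tilde u$ to second order, and has bounded derivatives. Therefore

$$|\psi|\le C|\tilde U|\min(|U|,n),\qquad|\nabla_U\psi|\le C|\tilde U|,$$

$$|\nabla_U^2\psi|\le C|\tilde U|/n,\qquad|\nabla_U\psi-\tilde U|\le C|\tilde U|(|U|+|\tilde U|)/n.\tag{17}$$

In the last bound $\tilde U$ acts by multiplication.

Initially $m_0=nJ\rho/3$ and $|U|\le2/\rho_*$. Constants may now depend on $\rho_*$, but not on $n$. For distributions with bounded second moment, (17), Taylor's theorem, and the Efron-Stein inequality give

$$m'=m^2+O(1/n),\qquad|m'-f(m)|\le Cv/n,\qquad v'\le Cv/n.\tag{18}$$

Second moments thus stay bounded up to the exit.

By (17), $f(U)=U^2+O(1/n)$ in $C^1$ on $|U|\le2$. Each step on $\Gamma$ doubles $\ln|U|$ and $\arg U$ up to $O(1/n)$, so $\gamma(\theta)=e^{i\theta}+O(1/n)$. For small fixed $\eta$ and large $n$, this and (18) give H1 and H2. H5 follows from $n\,\mathbb Ez_N=m_N+O(1/n)$.

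At an inside exit, $|m|\le1-\eta/2$. By (18), criterion (6) is then met after a number of steps independent of $n$. The two faces have $m_0=0$ and $|m_0|=2$. This proves H4.

For H3, apply (12) and (14) to one step. With $\phi(U)=U$, (17) gives

$$|\Delta'-(m_P+m_Q)\Delta|\le C(|\Delta|+\zeta)/n.$$

Now let $\phi$ be admissible for $\zeta'$, and let $\tilde U$ be the series partner of bond $i$. Then

$$|\nabla^2\phi_i|\le Cn^{-2}\,\mathbb E\big[|\tilde U|^2+|U'-m_{P'}|\,|\tilde U|\big]\le Cn^{-2}.$$

This is uniform in $U_i$, because $|\psi|/n\le C|\tilde U|$.

At $U_i=m_P$, the mixed sum $U'$ in (14) has variance $O(1/n)$ and mean within $C(|\Delta|+1/n)$ of $m_{P'}$. By the Cauchy-Schwarz inequality, $|\nabla\phi_i(m_P)|\le C(|\Delta|+n^{-1/2})/n$. Summing over the $2n$ bonds gives

$$\zeta'\le C\zeta/n+C(|\Delta|+n^{-1/2})|\Delta|.$$

On an allowed cross-section near $|m_0|=1$, the argument of $m_0$ determines $\rho$, and its modulus then determines $nJ$. Both dependences are Lipschitz, uniformly in $n$. So initially

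$$\zeta\le C(n|\delta J|+|\delta\rho|)\le K|\Delta|,$$

with $K\ge1$ independent of $n$. For $|\Delta|\le\eta$, with $\eta$ small and $n$ large, the two recursive bounds give $|\Delta'|\ge\frac32|\Delta|$ and $\zeta'\le|\Delta|\le K|\Delta'|$. This proves H3, and the Proposition applies.

Finally, the errors in (18) are $O(1/n)$, so the argument leading to (11) gives $m_0=e^{i\Theta}+O(1/n)$. This is (8). ∎

## IX. Absence of the Closed Critical Curve in d = 2

The mechanism fails for $n=2$. Here $Z(u_c)=1/2$, and $|f(z)|\le f(|z|)$, so the disc $|z|<1/2$ flows to 0. On the six rays $\arg z=\pi/6+l\pi/3$, every point of the triangle has $r=|z|^2\le1/3$, and

$$|f(z)|=\frac{2r-r^2}{1+2r^2}\le\frac5{11}<\frac12.$$

The disordered basin therefore reaches the edge of the triangle, and no critical curve encircles it. This agrees with the absence of a patchwork in the $d=2$ calculation of Ref. [4], although it does not prove that absence for the random system.

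## X. Conclusion

In the windows treated here, the patchwork of the chiral Potts spin glass has no smallest scale. In $d=3$ it extends all the way to the pure Potts transition. Rescaling shrinks the width of the critical distribution, but it doubles the twist that the random chiral bonds leave in the mean. An arbitrarily small piece of the phase diagram is thereby spread over the basins of four phases, with infinitely many pitches.

The results are exact for the hierarchical lattices. For cubic lattices the recursion is an uncontrolled approximation. It remains open whether the same structure extends in $d=3$ to the multicritical region, and whether the spin-glass phase also accumulates on the boundary.
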